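\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\aplim}{ap\,lim}

\title[Rigidity in the anisotropic Steiner inequality]{A characterization of rigidity in Steiner's inequality for the anisotropic perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
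We give a necessary and sufficient condition for rigidity in Steiner's perimeter inequality: a pseudodistance built from the data must vanish almost everywhere. The result holds in every dimension, for every slice length function and for every Steiner symmetric Wulff shape, the Euclidean ball included. We also characterize when the anisotropic and the Euclidean extremals coincide. Of the two sufficient conditions for this found by Perugini, the second can always be dropped, and we list the Wulff shapes for which the first is necessary. This answers his question on their necessity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Steiner symmetrization does not increase the perimeter. The rigidity problem asks for which symmetrals the only sets that preserve it are vertical translates of the symmetral itself. For the Euclidean perimeter, the study of equality cases goes back to De Giorgi \cite{DG}. Sufficient conditions for rigidity were found by Chleb\'ik, Cianchi and Fusco \cite{CCF}. Characterizations under structural hypotheses are due to Cagnetti, Colombo, De Philippis and Maggi \cite{CCDM} and to Perugini \cite{P2}; see also the survey \cite{Ca}. For the anisotropic perimeter, Perugini \cite{P1} gave two conditions under which the problem reduces to the Euclidean one, and asked whether they are necessary.

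Here we characterize rigidity with no hypothesis on the symmetral or on the anisotropy (Theorem \ref{thm:main}), and we answer the question of \cite{P1} for each Wulff shape (Theorems \ref{thm:compare} and \ref{thm:nec}).

Section \ref{sec:gmt} collects the background results, and Section \ref{sec:phi} contains three lemmas on the surface tension. Equality cases are described in Section \ref{sec:eq}, and are related to the pseudodistance in Section \ref{sec:dist}. The results on rigidity are proved in Section \ref{sec:rig}. Section \ref{sec:ex} contains examples.

\subsection{Steiner's inequality for the anisotropic perimeter}
Let $n\ge2$ and $m=n-1$. Points of $\R^n$ are written $(x,t)\in\R^m\times\R$, and $\p(x,t)=x$. We write $|A|$ for the Lebesgue measure of $A$, and identify sets that differ by a null set. Throughout,
\begin{equation}\label{hpv}
v\in BV(\R^m;[0,\infty)),\qquad 0<|\{v>0\}|<\infty .
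\end{equation}
A set $E\subset\R^n$ is \emph{$v$-distributed} if its sections $E_x=\{t:(x,t)\in E\}$ satisfy $|E_x|=v(x)$ for a.e.\ $x$. The $v$-distributed sets whose sections are segments are the sets
\[
W[v,b]=\{(x,t):|t-b(x)|<v(x)/2\},
\]
where the \emph{barycenter} $b:\R^m\to\R$ is measurable. The Steiner symmetral is $F[v]=W[v,0]$. Condition \eqref{hpv} says exactly that it has finite perimeter and finite positive volume. We also assume throughout that
\begin{equation}\label{hpK}
\begin{gathered}
K\subset\R^n\text{ is open, bounded and convex, contains the origin,}\\
\text{and is symmetric with respect to }\{t=0\}.
\end{gathered}
\end{equation}
This is the set called $K^s$ in \cite{P1}. The surface tension, the anisotropic perimeter and the dual body are
\[
\phi(y)=\sup_{z\in K}y\cdot z,\qquad P_K(E)=\int_{\partial^*E}\phi(\nu)\,d\h^{m},\qquad K^*=\{\phi\le1\},
\]
where $\nu$ is the outer normal on the reduced boundary $\partial^*E$. Every $v$-distributed set of finite perimeter satisfies
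\begin{equation}\tag{AS}\label{AS}
P_K(E)\ge P_K(F[v]).
\end{equation}
This inequality is due to Cianchi and Fusco; see \cite[Theorem 1.7]{P1}. Let $\M_K(v)$ be the family of sets attaining equality in \eqref{AS}, and let $\M(v)$ be the same family when $K$ is the unit ball. Rigidity is the property
\begin{equation}\tag{RAS}\label{RAS}
\M_K(v)=\{F[v]+te_n:t\in\R\}.
\end{equation}
For the unit ball this property is denoted by (RS).

\subsection{Earlier results on rigidity}
Let $v^\wedge$ be the approximate lower limit of $v$. Let $\nabla v$ be the density of the absolutely continuous part of $Dv$, and let $D^sv$ and $D^cv$ be its singular and Cantor parts.

In \cite{CCDM}, (RS) is characterized when $n=2$, when $D^sv$ vanishes on $\{v^\wedge>0\}$, and when $D^cv=0$ and the jump set is locally $\h^{n-2}$-finite in $\{v^\wedge>0\}$. The closest result to ours is that of \cite{P2}. It concerns Euclidean rigidity over a connected \emph{open} set $\Omega$ on which $v^\wedge>0$ $\h^{n-2}$-a.e. Rigidity is characterized there by the vanishing of the \emph{singular vertical distance}, an infimum of the singular variation of $v$ along polygonal chains in $\Omega$. This decides (RS) when $\{v^\wedge>0\}$ is $\h^{n-2}$-equivalent to such a set $\Omega$. For a general $v$, however, $\{v>0\}$ may be a compact set with empty interior.

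In the anisotropic case, set $\xi_v=-\frac12\nabla v$. Call $y\ne0$ an \emph{extreme direction} if $y/\phi(y)$ is an extreme point of $K^*$. Perugini's conditions, in the form of \cite[Proposition 7.1]{P1}, are:
\begin{itemize}
\item[\textbf{R1}:] $(\xi_v(x),1)$ is an extreme direction for a.e.\ $x\in\{v>0\}$;
\item[\textbf{R2}:] $\big(-\frac{dD^cv}{d|D^cv|}(x),0\big)$ is an extreme direction for $|D^cv|$-a.e.\ $x\in\{v^\wedge>0\}$.
\end{itemize}
By \cite[Theorem 1.10]{P1}, together they imply $\M_K(v)=\M(v)$. Their necessity is the question raised at the end of \cite[Section 1]{P1}. All numbers refer to the arXiv version of that paper.

\subsection{Statement of the main results}
For $\xi,h\in\R^m$ we set
\begin{gather*}
f(\xi)=\phi(\xi,1),\qquad
\C(\xi)=\{\eta\in\R^m:f(\xi+\eta)+f(\xi-\eta)=2f(\xi)\},\\
\sigma(\xi,h)=\max_{\eta\in\C(\xi)}\eta\cdot h .
\end{gather*}
In the Euclidean case $\C(\xi)=\{0\}$ and $\sigma=0$.

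Let $E$ be a $v$-distributed set of finite perimeter, and write $\nu=(\nu',\nu_n)$. For a.e.\ $x$, the section $E_x$ consists of finitely many intervals, say $k(x)$, with endpoints $t_1<\dots<t_{2k}$ (see Section \ref{sec:gmt}). Put
\[
\zeta_j(x)=\frac{\nu'(x,t_j)}{|\nu_n(x,t_j)|},\qquad V_E=\partial^*E\cap\{\nu_n=0\}.
\]

\begin{theorem}\label{thm:eq}
A $v$-distributed set $E$ of finite perimeter belongs to $\M_K(v)$ if and only if
\begin{gather}
\sum_{j=1}^{2k}f(\zeta_j)=2f(\xi_v)\quad\text{a.e.\ in }\{v>0\},\label{A}\\
\h^m(V_E)=|D^sv|(\R^m).\label{V}
\end{gather}
\end{theorem}

Condition \eqref{V} does not involve $K$. This is a consequence of Alberti's rank-one theorem, and it is the reason why \textbf{R2} is not needed. Condition \eqref{A} does not force $k=1$; see Example \ref{ex:disc}.

\begin{definition}\label{def:d}
Fix Borel representatives of $v$ and $\nabla v$. For $x,y\in\R^m$ and $r\in(0,1)$, let $v_{x,y}(r)=v(x+r(y-x))$. If $v_{x,y}$ belongs to $BV(0,1)$ and has positive essential infimum, the \emph{cost} of the segment from $x$ to $y$ is
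\[
c(x,y)=\frac12|D^sv_{x,y}|\big((0,1)\big)+\int_0^1\sigma\big(\xi_v(x+r(y-x)),\,y-x\big)\,dr .
\]
Otherwise $c(x,y)=+\infty$. Let $c^\vee$ be the approximate upper limit of $c$ as a function on $\R^{2m}$, and set
\[
d_K(x,y)=\inf\Big\{\sum_{i=1}^Nc^\vee(x_{i-1},x_i):\ N\ge0,\ x_i\in\R^m,\ x_0=x,\ x_N=y\Big\}.
\]
When $K$ is the unit ball we write $d_{\rm Eu}$.
\end{definition}

Thus $d_K$ is a pseudodistance with values in $[0,\infty]$. It depends only on $v$ and $K$, and not on the representatives. The idea of minimizing the singular variation along polygonal chains comes from \cite{P2}. Intrinsic distances for measurable Finsler structures go back to De Cecco and Palmieri \cite{DP}. The new ingredients in Definition \ref{def:d} are the term $\sigma$, the infinite cost of vanishing sections, and the use of $c^\vee$. The last of these discards negligible families of segments without reference to an open set.

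Our main result is the following.

\begin{theorem}\label{thm:main}
Let $v$ and $K$ be as in \eqref{hpv} and \eqref{hpK}. For a measurable function $b$, we have $W[v,b]\in\M_K(v)$ if and only if
\[
|b(x)-b(y)|\le d_K(x,y)\qquad\text{for a.e.\ }(x,y)\in\{v>0\}^2 .
\]
Moreover, the following are equivalent:
\begin{itemize}
\item[i)] \eqref{RAS} holds;
\item[ii)] $d_K(x,y)=0$ for a.e.\ $(x,y)\in\{v>0\}^2$;
\item[iii)] for all sets $A,A'\subset\{v>0\}$ of positive measure and all $\varepsilon>0$, there is $N\ge1$ such that the chains $(x_0,\dots,x_N)$ with $x_0\in A$, $x_N\in A'$ and $\sum_ic(x_{i-1},x_i)<\varepsilon$ form a set of positive measure in $(\R^m)^{N+1}$.
\end{itemize}
\end{theorem}

For the unit ball this characterizes (RS) for every $v$. To our knowledge, that was not available before. Next we compare the two settings.

\begin{theorem}\label{thm:compare}
We always have $\M(v)\subset\M_K(v)$. The following are equivalent:
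\begin{itemize}
\item[i)] $\M_K(v)=\M(v)$;
\item[ii)] $d_K=d_{\rm Eu}$ a.e.\ in $\{v>0\}^2$;
\item[iii)] $\displaystyle\aplim_{y\to x}\frac{d_K(x,y)}{|y-x|}=0$ for a.e.\ $x\in\{v>0\}$.
\end{itemize}
Condition \textbf{R1} alone implies them.
\end{theorem}

Write $K=\{(x,t):x\in D,\ |t|<g(x)\}$, with $D$ open and convex and $g>0$ concave. We call $g$ the \emph{roof} of $K$.

\begin{theorem}\label{thm:nec}
Fix $K$ as in \eqref{hpK}.
\begin{itemize}
\item[a)] The equality $\M_K(v)=\M(v)$ holds for every $v$ if and only if $f$ is strictly convex. This is also necessary and sufficient for {\rm(RS)} and \eqref{RAS} to be equivalent for every $v$.
\item[b)] If $n=2$, or $f$ is strictly convex, or the roof of $K$ is affine, then $\M_K(v)=\M(v)$ implies \textbf{R1}. For every other $K$ there is a $v$ for which \textbf{R1} fails, although $\M_K(v)=\M(v)$ and \eqref{RAS} holds.
\item[c)] Unless all horizontal directions are extreme, in which case \textbf{R2} is automatic, there is a $v$ for which \textbf{R2} fails and $\M_K(v)=\M(v)$.
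\end{itemize}
\end{theorem}

In the plane the criterion is explicit. The Euclidean case of the next result is \cite[Theorem 1.30]{CCDM}.

\begin{corollary}\label{cor:plane}
Let $n=2$. Then \eqref{RAS} holds if and only if $\{v^\wedge>0\}$ is an interval, $D^sv$ vanishes on it, and \textbf{R1} holds.
\end{corollary}

Already for $n=3$, no criterion based on normal vectors and connectedness can decide rigidity.

\begin{proposition}\label{prop:poly}
Let $K=\{z\in\R^3:|z_1|+|z_2|+|z_3|<1\}$. There are polyhedra $F[v_\alpha]$, $0<\alpha<1/2$, all with the same combinatorial structure and the same facet normals, for which \eqref{RAS} holds if and only if $\alpha$ is irrational.
\end{proposition}

\begin{remark}
Two statements of \cite{P1} need correction. First, \cite[Theorem 1.8]{P1} asserts that all extremals have segments as sections; see Example \ref{ex:disc}. Second, \cite[Proposition 1.16 and Corollary 1.17]{P1} replace extreme directions by limits of normals to $K$. This fails for $n=3$; see Example \ref{ex:closure}. Theorem 1.10 of \cite{P1} is correct, and is contained in Theorem \ref{thm:compare}. Our proofs do not rely on \cite{P1}.
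\end{remark}

\section{Basic notions of Geometric Measure Theory}\label{sec:gmt}

\subsection{Approximate limits}
For a measurable function $u$ on a Euclidean space, with values in $\R\cup\{+\infty\}$, we set
\[
u^\vee(x)=\inf\{\tau\in\R:\{u>\tau\}\text{ has density $0$ at }x\},\qquad\inf\emptyset=+\infty .
\]
The function $u^\vee$ is Borel and equals $u$ almost everywhere. A $BV$ function $u$ is approximately differentiable a.e., with approximate differential $\nabla u$ \cite[Theorem 3.83]{AFP}.

We use Alberti's theorem \cite{Al} (see \cite{MV} for a short proof): \emph{if $u\in BV(\R^m;\R^2)$, then $dD^su/d|D^su|$ has rank one $|D^su|$-a.e.}

\subsection{Vertical sections}
Let $E$ be $v$-distributed and of finite perimeter. We recall Vol'pert's theorem and the coarea formula \cite[Theorems G and F]{CCF}. For a.e.\ $x$, the section $E_x$ is equivalent to $\bigcup_{i=1}^{k}(t_{2i-1},t_{2i})$, where $(\partial^*E)_x=\{t_1<\dots<t_{2k}\}$ and $\nu_n(x,t_j)\neq0$ for all $j$. In particular $|\p(V_E)|=0$. Moreover, for bounded Borel functions $G$,
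\begin{equation}\label{coarea}
\int_{\partial^*E\setminus V_E}G\,d\h^m=\int_{\R^m}\sum_{j=1}^{2k}\frac{G(x,t_j)}{|\nu_n(x,t_j)|}\,dx .
\end{equation}

Let $\pi$ be the image under $\p$ of the restriction of $\h^m$ to $V_E$. It is a singular measure. Disintegrate that restriction as $\pi\otimes\pi_x$, where the $\pi_x$ are probability measures on $\R$ \cite[Theorem 2.28]{AFP}. For $\psi:\R\to\R$ bounded and continuous, set
\[
u_\psi(x)=\int_{E_x}\psi(t)\,dt,\qquad a_\psi(x)=\int_\R\psi(t)\,\nu'(x,t)\,d\pi_x(t).
\]
For $\varphi\in C^1_c(\R^m)$ we have $\int u_\psi\nabla\varphi=\int_{\partial^*E}\varphi(x)\psi(t)\nu'\,d\h^m$. This is the Gauss--Green formula if $\psi\in C^1_c$, and it follows by dominated convergence in general. Hence $u_\psi\in BV(\R^m)$, and by \eqref{coarea}
\begin{equation}\label{Du}
\nabla u_\psi=-\sum_{j=1}^{2k}\psi(t_j)\zeta_j,\qquad D^su_\psi=-a_\psi\,\pi .
\end{equation}
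Write $D^sv=-\theta|D^sv|$, with $\theta$ Borel and $|\theta|=1$ everywhere. Taking $\psi=1$ gives
\begin{equation}\label{Dv}
\sum_{j=1}^{2k}\zeta_j=2\xi_v,\qquad a_1\pi=\theta|D^sv| .
\end{equation}
Where $k=1$ we can therefore write
\[
\zeta_1=\xi_v+\eta_E,\qquad\zeta_2=\xi_v-\eta_E,\qquad\text{with }\eta_E=\tfrac12(\zeta_1-\zeta_2).
\]
The set $F[v]$ has $\eta_{F[v]}=0$ by symmetry. It satisfies \eqref{V} by the perimeter formula \cite[Theorem 3.1]{CCDM}.

We fix a countable, uniformly dense subset $\mathcal D$ of $C_c(\R;[-1,1])$.

\subsection{Restrictions to lines}
A line is a map $\ell(r)=z+re$, with $e\in\mathbb S^{m-1}$ and $z\in e^\perp$. We write $u_\ell=u\circ\ell$. ``For a.e.\ line'' means for a.e.\ $e$ and a.e.\ $z\in e^\perp$. By polar coordinates and Fubini's theorem, a measurable property holds for a.e.\ $(x,y)\in\R^{2m}$ if and only if, for a.e.\ line, it holds at $(\ell(r),\ell(r'))$ for a.e.\ $r<r'$.

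Let $u\in BV_{loc}(\R^m)$ and fix $e$. By \cite[Theorems 3.103 and 3.107]{AFP}, for a.e.\ $z$ we have $u_\ell\in BV_{loc}(\R)$ and $u_\ell'=(\nabla u\cdot e)_\ell$ a.e. Moreover
\[
|Du\cdot e|=\int_{e^\perp}|Du_\ell|\,dz,\qquad|D^su\cdot e|=\int_{e^\perp}|D^su_\ell|\,dz
\]
as measures. Testing on product sets, we obtain, for a constant $\lambda_0$,
\begin{equation}\label{slice}
D^su=\lambda D^sv\ \text{ with }|\lambda(x)|\le\lambda_0\quad\Longrightarrow\quad|D^su_\ell|\le\lambda_0|D^sv_\ell|\ \text{ for a.e.\ line}.
\end{equation}
Finally, let $\beta$ be a measurable function and $\mu\geq0$ a Radon measure on an open interval. Then
\begin{equation}\label{oned}
|\beta(r)-\beta(r')|\le\mu((r,r'))\text{ for a.e.\ }r<r'\quad\Longleftrightarrow\quad\beta\in BV_{loc}\text{ and }|D\beta|\le\mu .
\end{equation}
Indeed, both sides say that adding $\pm\beta$ to a primitive of $\mu$ gives essentially nondecreasing functions.

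\section{Properties of the surface tension}\label{sec:phi}

The function $\phi$ is convex, positively $1$-homogeneous and comparable to $|\cdot|$. The function $\phi(\xi,\cdot)$ is even, hence nondecreasing on $[0,\infty)$. Let
\[
X=\{\xi\in\R^m:\C(\xi)=\{0\}\}.
\]
Thus $X=\R^m$ if and only if $f$ is strictly convex.

\begin{lemma}\label{lem:C}
The set $\C(\xi)$ is compact, convex and symmetric about $0$. The function $\sigma$ is upper semicontinuous, and $0\le\sigma(\xi,h)\le C(1+|\xi|)|h|$. A point $\xi$ belongs to $X$ if and only if $(\xi,1)$ is an extreme direction. In particular, \textbf{R1} says that $\xi_v\in X$ a.e.\ in $\{v>0\}$.
\end{lemma}

\begin{proof}
The set $\C(\xi)$ consists of the minimizers of the even convex function $\eta\mapsto f(\xi+\eta)+f(\xi-\eta)$. On it, $|\eta|\le\frac12(|\xi+\eta|+|\xi-\eta|)\le Cf(\xi)$. The graph of $\C$ is closed. The first two assertions follow.

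If $0\ne\eta\in\C(\xi)$, then $(\xi,1)/f(\xi)$ is a convex combination of the distinct points $(\xi\pm\eta,1)/f(\xi\pm\eta)$, with weights $f(\xi\pm\eta)/2f(\xi)$. Conversely, suppose that $(\xi,1)/f(\xi)$ is the midpoint of a nondegenerate segment in $K^*$. Then $\phi=1$ on this segment, so $\phi$ is linear on the planar cone that it generates. Intersecting the cone with $\{t=1\}$, we find a nondegenerate segment centered at $\xi$ on which $f$ is affine.
\end{proof}

\begin{lemma}\label{lem:many}
Let $k\ge1$ and let $\zeta_1,\dots,\zeta_{2k}\in\R^m$ have sum $2\xi$. Then $\sum_jf(\zeta_j)\ge2f(\xi)$. If equality holds and $k\ge2$, then
\[
\xi\ne0,\qquad\xi/2\in\C(\xi),\qquad\frac14\sum_j|\zeta_j\cdot h|\le\sigma(\xi,h)\quad\text{for all }h\in\R^m .
\]
\end{lemma}

\begin{proof}
We have $\sum_jf(\zeta_j)\ge\phi(2\xi,2k)\ge\phi(2\xi,2)=2f(\xi)$. Assume that equality holds and $k\ge2$. Then $\xi\neq0$, because $\phi(0,2k)>\phi(0,2)$. Let $|\lambda_j|\le1/4$ and $\eta=\sum_j\lambda_j\zeta_j$. Since $T_\pm:=\sum_j(\frac12\pm\lambda_j)\ge k/2\ge1$, we have
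\[
f(\xi\pm\eta)\le\phi(\xi\pm\eta,T_\pm)\le\sum_j\big(\tfrac12\pm\lambda_j\big)f(\zeta_j).
\]
Adding the two inequalities gives $\eta\in\C(\xi)$. Now choose $\lambda_j=\frac14$, and then $\lambda_j=\frac14\operatorname{sign}(\zeta_j\cdot h)$.
\end{proof}

\begin{lemma}\label{lem:roof}
The set $X$ is not empty. If the roof $g$ is not affine, then $X$ has at least two points. If $g(x)=a+p\cdot x$, then $X=\{-p\}$, and $\xi+p\in\C(\xi)$ for every $\xi$.
\end{lemma}

\begin{proof}
We have $f(\xi)=\sup_{y\in D}(\xi\cdot y+g(y))$. Let $g$ be differentiable at $x\in D$, and let $\xi=-\nabla g(x)$. Then the supremum is attained at $x$. If $\eta\in\C(\xi)$, the two inequalities $f(\xi\pm\eta)\ge(\xi\pm\eta)\cdot x+g(x)$ add up to an equality. So $x$ also maximizes $(\xi+\eta)\cdot y+g(y)$, which forces $\eta=0$. Thus $-\nabla g\in X$ a.e.\ in $D$, and the first two assertions follow.

If $g=a+p\cdot x$, then $f(\xi)-a$ is a positively $1$-homogeneous function of $\xi+p$. Hence $f(2\xi+p)+f(-p)=2f(\xi)$, which gives the last assertion.
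\end{proof}

\section{Characterization of equality cases}\label{sec:eq}

\begin{lemma}\label{lem:vert}
Let $E$ be $v$-distributed and of finite perimeter. Then
\begin{equation}\label{vert}
\int_{V_E}\phi(\nu)\,d\h^m\ge\int_{\R^m}\phi(\theta,0)\,d|D^sv| ,
\end{equation}
with equality if and only if \eqref{V} holds. In that case $D^su_\psi=\lambda_\psi D^sv$, where $|\lambda_\psi|\le\sup|\psi|$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{Dv}, $|D^sv|(\R^m)=\int_{V_E}\theta(x)\cdot\nu'\,d\h^m$. Hence $\h^m(V_E)\ge|D^sv|(\R^m)$, and \eqref{V} is equivalent to
\begin{equation}\label{parallel}
\nu'(x,t)=\theta(x)\qquad\h^m\text{-a.e.\ on }V_E .
\end{equation}
If \eqref{parallel} holds, then $a_\psi=\theta\int\psi\,d\pi_x$ and $\pi=|D^sv|$. This gives equality in \eqref{vert}, and also the last assertion.

\textbf{Step 2.} Let $\psi$ be continuous with $0\le\psi\le1$. By Jensen's inequality and subadditivity, for $\pi$-a.e.\ $x$,
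\begin{equation}\label{jensen}
\int\phi(\nu',0)\,d\pi_x\ge\phi(a_\psi,0)+\phi(a_1-a_\psi,0)\ge\phi(a_1,0).
\end{equation}
Integrating with respect to $\pi$ and using \eqref{Dv}, we get \eqref{vert}.

Assume that equality holds in \eqref{vert}. Then it holds throughout \eqref{jensen} for $\pi$-a.e.\ $x$. Where $a_1=0$, this gives $a_\psi=0$. Where $a_1\ne0$ we have $a_1=|a_1|\theta$, and Alberti's theorem applied to $(u_\psi,v)$ gives $a_\psi=\lambda a_1$ for some real $\lambda$. If $\lambda\notin[0,1]$, one of the two middle terms of \eqref{jensen} would by itself exceed $\phi(a_1,0)$. So in both cases $a_\psi(x)$ lies on the half-line $[0,\infty)\,\theta(x)$.

For $\pi$-a.e.\ $x$ this holds for the positive parts of all functions in $\mathcal D$, and so for every nonnegative $\psi\in C_c(\R)$. Therefore the vector measure $\nu'(x,\cdot)\pi_x$ takes its values in that half-line. Since $|\nu'|=1$ on $V_E$, \eqref{parallel} follows.
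\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
By \eqref{coarea} and the symmetry of $K$,
\[
P_K(E)=\int_{\{v>0\}}\sum_jf(\zeta_j)\,dx+\int_{V_E}\phi(\nu)\,d\h^m .
\]
Applying this formula and Lemma \ref{lem:vert} to $F[v]$, we find
\[
P_K(F[v])=\int_{\{v>0\}}2f(\xi_v)\,dx+\int\phi(\theta,0)\,d|D^sv| .
\]
Compare the first terms by \eqref{Dv} and Lemma \ref{lem:many}, and the second terms by Lemma \ref{lem:vert}.
\end{proof}

\begin{remark}\label{rem:eucl}
Where $k=1$, condition \eqref{A} reads $\eta_E\in\C(\xi_v)$. Where $\xi_v\in X$, by Lemma \ref{lem:many} it is equivalent to $k=1$ and $\eta_E=0$. Thus $E\in\M(v)$ if and only if \eqref{V} holds, and $k=1$ and $\eta_E=0$ a.e.\ in $\{v>0\}$. Consequently $\M(v)\subset\M_K(v)$, with equality whenever \textbf{R1} holds.
\end{remark}

\section{Barycenters and the pseudodistance}\label{sec:dist}

We first check measurability. For $u\in L^1(0,1)$ consider
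\[
\lim_{N\to\infty}\ \sup_\psi\int_0^1(u\psi'-N|\psi|)\,dr ,
\]
where $\psi$ ranges over a countable $C^1$-dense subset of $C^1_c((0,1);[-1,1])$. This quantity equals $|D^su|((0,1))$ if $u\in BV(0,1)$, and $+\infty$ otherwise. Hence $c$ is a Borel function. The sets $\{d_K<\tau\}$ and their sections are countable unions of projections of Borel sets. So $d_K$ and each $d_K(x,\cdot)$ are Lebesgue measurable. Note that
\begin{equation}\label{dlec}
d_K\le c^\vee=c\qquad\text{a.e.\ in }\R^{2m}.
\end{equation}

We call a measurable $b:\R^m\to\R$ \emph{admissible} if $|b(x)-b(y)|\le c(x,y)$ for a.e.\ $(x,y)$.

Let $\sigma_v(x,e)=1_{\{v>0\}}(x)\,\sigma(\xi_v(x),e)$. This function is integrable in $x$ by Lemma \ref{lem:C} and \eqref{hpv}. For a line with $v_\ell\in BV(\R)$, put
\[
O_\ell=\{r:v_\ell(r-)>0\text{ and }v_\ell(r+)>0\},\qquad\kappa_\ell=\sigma_v(\ell(r),e)\,dr+\tfrac12|D^sv_\ell| .
\]
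The set $O_\ell$ is open and equivalent to $\{v_\ell>0\}$. Let $r<r'$ be points where $v_\ell$ does not jump. Then $c(\ell(r),\ell(r'))$ equals $\kappa_\ell((r,r'))$ if $[r,r']\subset O_\ell$, and $+\infty$ otherwise. By \eqref{oned}, $b$ is admissible if and only if
\begin{equation}\label{adm}
b_\ell\in BV_{loc}(O_\ell)\quad\text{and}\quad|Db_\ell|\le\kappa_\ell\text{ on }O_\ell,\qquad\text{for a.e.\ line}.
\end{equation}
In particular, only the values of $b$ on $\{v>0\}$ matter.

\begin{lemma}\label{lem:lines}
Let $E$ be a $v$-distributed set of finite perimeter that satisfies \eqref{V}. For a.e.\ line, the measure $\mu_\ell=\sum_j|\zeta_j(\ell(r))\cdot e|\,dr+|D^sv_\ell|$ is finite, and
\begin{equation}\label{symdiff}
|E_{\ell(r)}\Delta E_{\ell(r')}|\le\mu_\ell((r,r'))\qquad\text{for a.e.\ }r<r'.
\end{equation}
If moreover $E=W[v,b]$, then for a.e.\ line $b_\ell\in BV_{loc}(O_\ell)$, and on $O_\ell$
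\begin{equation}\label{bline}
|D^sb_\ell|\le\tfrac12|D^sv_\ell|,\qquad b_\ell'=(\eta_E\cdot e)_\ell\ \text{ a.e.}
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Finiteness follows from \eqref{coarea}. By \eqref{Du}, Lemma \ref{lem:vert} and \eqref{slice}, for a.e.\ line we have $|D(u_\psi)_\ell|\le\mu_\ell$ for all $\psi\in\mathcal D$. Since $|E_x\Delta E_y|=\sup_{\psi\in\mathcal D}|u_\psi(x)-u_\psi(y)|$, we obtain \eqref{symdiff}.

\textbf{Step 2.} Let $E=W[v,b]$ and $r_0\in O_\ell$. Then
\[
\mu_\ell(\{r_0\})=|v_\ell(r_0+)-v_\ell(r_0-)|<v_\ell(r_0+)+v_\ell(r_0-).
\]
So there is an open interval $J\ni r_0$ such that $\mu_\ell((r,r'))<v_\ell(r)+v_\ell(r')$ for a.e.\ $r<r'$ in $J$. (If $r$ and $r'$ lie on the same side of $r_0$, the left side is small, while the right side is bounded away from $0$.) By \eqref{symdiff}, the segments $E_{\ell(r)}$ and $E_{\ell(r')}$ then overlap. For overlapping segments, the measure of the symmetric difference is at least twice the distance between the midpoints. Hence $2|Db_\ell|\le\mu_\ell$ on $J$, by \eqref{oned}. This proves that $b_\ell\in BV_{loc}(O_\ell)$, as well as the first part of \eqref{bline}.

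\textbf{Step 3.} On $O_\ell$, the endpoints $t_1=b_\ell-v_\ell/2$ and $t_2=b_\ell+v_\ell/2$ are locally $BV$. So they have representatives that are differentiable a.e. Differentiate $(u_\psi)_\ell=\int_{t_1}^{t_2}\psi$ and compare with \eqref{Du}. At a.e.\ point of $O_\ell$ we get
\[
\psi(t_2)t_2'-\psi(t_1)t_1'=-\psi(t_1)\,\zeta_1\cdot e-\psi(t_2)\,\zeta_2\cdot e\qquad\text{for all }\psi\in\mathcal D .
\]
Since $t_1\ne t_2$, it follows that $t_1'=\zeta_1\cdot e$ and $t_2'=-\zeta_2\cdot e$. Thus $b_\ell'=\eta_E\cdot e$.
\end{proof}

In the next result $W[v,b]$ is not assumed to have finite perimeter.

\begin{proposition}\label{prop:adm}
$W[v,b]\in\M_K(v)$ if and only if $b$ is admissible.
\end{proposition}

\begin{proof}
Let $E=W[v,b]$. If $E\in\M_K(v)$, then \eqref{V} holds and $\eta_E\in\C(\xi_v)$ a.e.\ in $\{v>0\}$. So \eqref{bline} implies \eqref{adm}. Conversely, assume \eqref{adm}.

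\textbf{Step 1.} We show that $E$ has finite perimeter and satisfies \eqref{V}. Let $\omega_\ell=|Dv_\ell|+2\sigma_v(\ell(r),e)\,dr$. We claim that, for a.e.\ line and all $r<r'$ outside a null set,
\begin{equation}\label{claim}
|E_{\ell(r)}\Delta E_{\ell(r')}|\le\omega_\ell((r,r')).
\end{equation}
If $[r,r']\subset O_\ell$, the left side is at most $\max\{2|b_\ell(r)-b_\ell(r')|,\,|v_\ell(r)-v_\ell(r')|\}$, and we use \eqref{adm}. Otherwise a one-sided limit of $v_\ell$ vanishes somewhere in $[r,r']$. Then the left side is at most $v_\ell(r)+v_\ell(r')\le|Dv_\ell|((r,r'))$. This proves the claim.

Fix a direction $e$ for which \eqref{claim} holds for a.e.\ $z$. Consider the finite measure $\omega^e=|Dv\cdot e|+2\sigma_v(x,e)\,dx$ on $\R^m$. Let $A\subset\R^m$ be open, let $\Phi\in C^1_c(A\times\R)$ with $|\Phi|\le1$, and let $S=\p(\operatorname{spt}\Phi)$. By \eqref{claim} and Fubini's theorem,
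\[
\Big|\int_E\partial_{(e,0)}\Phi\Big|\le\liminf_{h\to0^+}\frac1h\int_S|E_{x+he}\Delta E_x|\,dx\le\omega^e(A).
\]
We apply this with $A=\R^m$ and $m$ independent directions. We also note that the vertical derivative of $1_E$ has mass at most $2|\{v>0\}|$. It follows that $E$ has finite perimeter. The same estimate now gives
\[
\int_{\partial^*E\cap(A\times\R)}|\nu'\cdot e|\,d\h^m\le\omega^e(A)
\]
for open sets $A$, hence for Borel sets $A$. Choose a null Borel set $A\supset\p(V_E)$. Then
\[
\int_{V_E}|\nu'\cdot e|\,d\h^m\le\int|\theta\cdot e|\,d|D^sv|\qquad\text{for a.e.\ }e .
\]
Averaging over $e\in\mathbb S^{m-1}$ yields $\h^m(V_E)\le|D^sv|(\R^m)$. The opposite inequality always holds, so \eqref{V} follows.

\textbf{Step 2.} Lemma \ref{lem:lines} now applies. By \eqref{bline} and \eqref{adm}, we have $|\eta_E\cdot e|\le\sigma(\xi_v,e)$ a.e.\ in $\{v>0\}$, for a countable dense set of directions $e$. Since $\C(\xi_v)$ is compact and convex, $\eta_E\in\C(\xi_v)$ a.e.\ in $\{v>0\}$. We conclude by Theorem \ref{thm:eq} and Remark \ref{rem:eucl}.
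\end{proof}

Extremals with disconnected sections are not described by a barycenter. The next lemma shows that their presence is nevertheless detected by barycenters.

\begin{lemma}\label{lem:disc}
Suppose that some $E\in\M_K(v)$ has $k\ge2$ on a set of positive measure. Then there is an admissible $b$ such that $W[v,b]\notin\M(v)$.
\end{lemma}

\begin{proof}
Let $\rho(x)$ be the infimum of $|E_x\Delta I|$ over all bounded intervals $I$. This function is measurable, and it vanishes exactly where $k\le1$. Choose $\varepsilon>0$ such that $A=\{\rho>\varepsilon\}$ has positive measure, and set
\[
b=\tfrac14\min\{\rho,\ \dist(v,\varepsilon\mathbb Z)\}.
\]
Then $|b(x)-b(y)|\le\frac14|E_x\Delta E_y|$. By \eqref{symdiff} and \eqref{oned}, $|Db_\ell|\le\frac14\mu_\ell$ for a.e.\ line. In particular $|D^sb_\ell|\le\frac14|D^sv_\ell|$. Where $k\le1$ we have $b=0$, so $b_\ell'=0$ a.e.\ there. Where $k\ge2$, condition \eqref{A} and Lemma \ref{lem:many} give
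\[
|b_\ell'|\le\tfrac14\sum_j|\zeta_j\cdot e|\le\sigma(\xi_v,e).
\]
Thus \eqref{adm} holds, and $W:=W[v,b]\in\M_K(v)$.

On $A$ we have $b=\frac14\dist(v,\varepsilon\mathbb Z)$, and so $|b_\ell'|=\frac14|v_\ell'|$ a.e.\ there. By \eqref{bline}, for a.e.\ $e$ we get $|\eta_W\cdot e|=\frac14|\nabla v\cdot e|$ a.e.\ in $A$. By Lemma \ref{lem:many}, $\nabla v\neq0$ a.e.\ in $A$. Hence $\eta_W\ne0$ a.e.\ in $A$, and $W\notin\M(v)$ by Remark \ref{rem:eucl}.
\end{proof}

\begin{lemma}\label{lem:d}
\mbox{}
\begin{itemize}
\item[i)] If $b$ is bounded and admissible, then $|b^\vee(x)-b^\vee(y)|\le d_K(x,y)$ for all $x,y$. If $b$ is admissible, then $|b(x)-b(y)|\le d_K(x,y)$ for all $x,y$ outside a null subset of $\R^m$.
\item[ii)] For every $x\in\R^m$ and $M>0$, the function $\min\{d_K(x,\cdot),M\}$ is admissible.
\item[iii)] For a.e.\ $x\in\{v>0\}$,
\[
\aplim_{y\to x}d_K(x,y)=0,\qquad\aplim_{y\to x}\frac{d_{\rm Eu}(x,y)}{|y-x|}=0 .
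\]
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $b$ be bounded, and let $\alpha<b^\vee(x)$ and $\beta>b^\vee(y)$. The set $\{b>\alpha\}$ has positive upper density at $x$, and $\{b\le\beta\}$ has density one at $y$. So their product has positive upper density at $(x,y)$. On this product $c>\alpha-\beta$ almost everywhere. Hence $c^\vee(x,y)\ge b^\vee(x)-b^\vee(y)$. Summing along chains and using the symmetry of $c$, we get the first assertion. For the second, apply the first to the truncations of $b$ at heights $\pm M$, $M\in\mathbb N$, which are admissible.

ii) This follows from the triangle inequality and \eqref{dlec}.

iii) Apply Lebesgue's differentiation theorem to $\kappa_\ell$ on the open set $O_\ell$. For every $e$ and a.e.\ $x\in\{v>0\}$, we get
\[
\lim_{h\to0^+}\frac{c(x,x+he)}h=\sigma(\xi_v(x),e).
\]
The set of pairs $(x,e)$ where this holds is Borel, because $c(x,x+he)$ is monotone in $h$. Hence, for a.e.\ $x\in\{v>0\}$, it holds for a.e.\ $e$. By dominated convergence in polar coordinates,
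\[
\aplim_{y\to x}\frac{c(x,y)-\sigma(\xi_v(x),y-x)}{|y-x|}=0 .
\]
Both assertions now follow from \eqref{dlec}, since $\sigma=0$ in the Euclidean case.
\end{proof}

\section{Rigidity}\label{sec:rig}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Proposition \ref{prop:adm}, Lemma \ref{lem:d} i) and \eqref{dlec}.

\textbf{Step 1.} We show that \eqref{RAS} is equivalent to the following property:
\begin{equation}\label{const}
\text{every admissible function is a.e.\ constant on }\{v>0\}.
\end{equation}
By Proposition \ref{prop:adm}, \eqref{RAS} implies \eqref{const}. Conversely, under \eqref{const} every admissible $b$ has $W[v,b]\in\M(v)$. By Lemma \ref{lem:disc}, every $E\in\M_K(v)$ is then of the form $W[v,b]$. This $b$ is admissible, hence constant on $\{v>0\}$.

\textbf{Step 2.} We prove that i) implies ii). Let $x$ be a density point of $\{v>0\}$ at which Lemma \ref{lem:d} iii) holds. The function $\min\{d_K(x,\cdot),1\}$ is admissible, so it is a.e.\ constant on $\{v>0\}$. Its approximate limit at $x$ is $0$, so the constant is $0$. Fubini's theorem gives ii).

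\textbf{Step 3.} We prove that ii) implies iii). Choose distinct density points $x$ of $A$ and $y$ of $A'$ with $d_K(x,y)=0$. Choose a chain $\bar x_0=x,\dots,\bar x_N=y$ with $\sum_ic^\vee(\bar x_{i-1},\bar x_i)<\varepsilon/2$. Each of the finitely many conditions
\[
x_0\in A,\qquad x_N\in A',\qquad c(x_{i-1},x_i)\le c^\vee(\bar x_{i-1},\bar x_i)+\frac{\varepsilon}{2N}
\]
defines a subset of $(\R^m)^{N+1}$ of density one at $(\bar x_0,\dots,\bar x_N)$. So their intersection has positive measure.

\textbf{Step 4.} We prove that iii) implies i). Suppose that an admissible $b$ is not constant on $\{v>0\}$. Then there are $\tau\in\R$ and $\varepsilon>0$ such that
\[
A=\{v>0\}\cap\{b<\tau\}\qquad\text{and}\qquad A'=\{v>0\}\cap\{b>\tau+\varepsilon\}
\]
have positive measure. For every $N$, almost every chain from $A$ to $A'$ satisfies $\sum_ic(x_{i-1},x_i)\ge b(x_N)-b(x_0)>\varepsilon$. This contradicts iii).
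\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The inclusion and the sufficiency of \textbf{R1} were proved in Remark \ref{rem:eucl}.

Assume i). Clearly $d_{\rm Eu}\le d_K$. Let $x$ be as in Lemma \ref{lem:d} iii), and let $b=\min\{d_K(x,\cdot),M\}$, so that $b^\vee(x)=0$. By Proposition \ref{prop:adm} and i), $b$ is also admissible for the unit ball. Lemma \ref{lem:d} i) gives $b\le d_{\rm Eu}(x,\cdot)$ almost everywhere. Letting $M\to\infty$, we obtain ii).

By Lemma \ref{lem:d} iii), ii) implies iii).

Assume iii), and let $b$ be admissible. By Lemma \ref{lem:d} i), $b$ has zero approximate differential a.e.\ in $\{v>0\}$. For $E=W[v,b]$, apply the chain rule for approximate differentials to $u_\psi=\int_{b-v/2}^{b+v/2}\psi$. At a.e.\ point of $\{v>0\}$ we get
\[
\nabla u_\psi=-(\psi(t_1)+\psi(t_2))\,\xi_v\qquad\text{for all }\psi\in\mathcal D .
\]
Comparison with \eqref{Du} gives $\zeta_1=\zeta_2=\xi_v$, so $W[v,b]\in\M(v)$. By Lemma \ref{lem:disc}, there are then no extremals with disconnected sections, and i) follows.
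\end{proof}

The remaining proofs use the following description of admissible functions.

\begin{lemma}\label{lem:test}
\mbox{}
\begin{itemize}
\item[i)] Let $b\in BV_{loc}(\R^m)$ satisfy $\nabla b\in\C(\xi_v)$ a.e.\ in $\{v>0\}$, and $D^sb=\lambda D^sv$ with $|\lambda|\le1/2$. Then $b$ is admissible. Moreover, $W[v,b]\in\M(v)$ only if $\nabla b=0$ a.e.\ in $\{v>0\}$.
\item[ii)] Let $v$ be positive and locally Lipschitz in an open set $U$. Then every admissible $b$ has a locally Lipschitz representative in $U$, and $\nabla b\in\C(\xi_v)$ a.e.\ in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
In i), \eqref{adm} follows from \eqref{slice}, and $\eta_{W[v,b]}=\nabla b$ by \eqref{bline}. In ii), on any ball compactly contained in $U$ we have $c(x,y)\le C|x-y|$ for a.e.\ pair. So $b$ is Lipschitz there, and $\nabla b=\eta_{W[v,b]}\in\C(\xi_v)$ by \eqref{bline}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
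Below, $B$ is the unit ball of $\R^m$, and $L$ is a constant so large that the factor containing it is at least $1$ on the set in question.

\textbf{Step 1.} We prove a). If $f$ is strictly convex, then \textbf{R1} always holds. So $\M_K(v)=\M(v)$, and (RS) is equivalent to \eqref{RAS}. Otherwise take $0\ne\eta\in\C(\xi)$ and $v=(L-2\xi\cdot x)1_B$. By Lemma \ref{lem:test} ii) and \eqref{const}, (RS) holds. On the other hand, $b=\eta\cdot x$ is admissible for $K$, so \eqref{RAS} fails.

\textbf{Step 2.} We prove the first part of b). Assume $\M_K(v)=\M(v)$. If $f$ is strictly convex there is nothing to prove.

If $n=2$, let $b(x)=\int_{-\infty}^x\sigma_v(r,1)\,dr$. By Lemma \ref{lem:test} i), $b$ is admissible, and then $\sigma(\xi_v,1)=0$ a.e.\ in $\{v>0\}$. This is \textbf{R1}.

If the roof is $a+p\cdot x$, let $b=v/2-p\cdot x$. Then $\nabla b=-(\xi_v+p)\in\C(\xi_v)$ by Lemma \ref{lem:roof}, and $D^sb=\frac12D^sv$. Lemma \ref{lem:test} i) gives $\xi_v=-p\in X$ a.e.\ in $\{v>0\}$.

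\textbf{Step 3.} We prove the second part of b). Now $m\ge2$, $X\ne\R^m$, and $X$ has at least two points. There are non-collinear points $\xi_0\notin X$ and $\xi_1,\xi_2\in X$. Indeed, if $X$ lies in a line, choose $\xi_0$ outside that line. Otherwise choose any $\xi_0\notin X$ and $\xi_1\in X$, and then choose $\xi_2\in X$ outside the line through them.

Complete $y_1=(\xi_0-\xi_1)\cdot x$ and $y_2=(\xi_2-\xi_1)\cdot x$ to linear coordinates $y$ on $\R^m$. Let $Q=\{x:y\in(0,1)^m\}$. Take a compact, nowhere dense set $T\subset(0,1)$ of positive measure, and let $\chi(r)=|T\cap(0,r)|$. Set
\[
v=\big(L-2\xi_1\cdot x-2\chi(\max\{y_1,y_2\})\big)1_Q .
\]
We have $\xi_v=\xi_0$ a.e.\ in $Q\cap\{y_1\in T,\ y_2<y_1\}$. This set has positive measure, so \textbf{R1} fails. On the other hand, $\xi_v\in\{\xi_1,\xi_2\}$ a.e.\ in the open set
\[
U=Q\cap\big(\{y_2>y_1\}\cup\{y_1\notin T\}\big).
\]
The set $U$ is dense in $Q$. It is also connected, because every component of $Q\cap\{y_1\notin T\}$ meets the convex set $Q\cap\{y_2>y_1\}$. By Lemma \ref{lem:test} ii), an admissible $b$ is continuous in $Q$ and constant in $U$. Hence it is constant in $Q$. So \eqref{RAS} holds, and therefore $\M_K(v)=\M(v)$.

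\textbf{Step 4.} We prove c). Suppose that $(\omega,0)$ is not an extreme direction, where $|\omega|=1$. Let $\xi_1\in X$, let $\gamma$ be the Cantor function, and set
\[
v=(L-2\xi_1\cdot x-\gamma(\omega\cdot x))1_B .
\]
Then \textbf{R2} fails. But \textbf{R1} holds, so $\M_K(v)=\M(v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
For $m=1$ and $\ell(r)=r$ we have $O_\ell=\{v^\wedge>0\}$. By \eqref{adm}, property \eqref{const} holds if and only if $O_\ell$ is connected and $\kappa_\ell(O_\ell)=0$.
\end{proof}

\section{Examples}\label{sec:ex}

We begin with the polyhedra of Proposition \ref{prop:poly}. The construction uses the familiar fact that two reflections of a circle compose to a rotation.

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Here $f(\xi)=\max\{|\xi_1|,|\xi_2|,1\}$, where subscripts denote coordinates. Hence $\C(\pm e_2)$ is the segment $[-e_1,e_1]$, and $\C(\pm e_1)$ is the segment $[-e_2,e_2]$. Consider the rectangles
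\[
[0,1]\times[0,\tfrac12],\qquad[0,\alpha]\times[-\tfrac\alpha2,0],\qquad[\alpha,1]\times[-\tfrac{1-\alpha}2,0],
\]
and let $\Omega$ be the interior of their union. Each rectangle has a side $[a-r,a+r]\times\{0\}$ on the first axis, and has height $r$. On that rectangle we set
\[
v_\alpha(x)=1+2\min\{|x_1-a|,|x_2|\},
\]
and we set $v_\alpha=0$ elsewhere. These definitions agree on common sides, so $v_\alpha$ is continuous and piecewise affine on $\overline\Omega$. The facet normals and the combinatorial structure of $F[v_\alpha]$ do not depend on $\alpha\in(0,1/2)$.

In each rectangle, $\xi_{v_\alpha}=\pm e_2$ where $|x_2|<|x_1-a|$, and $\xi_{v_\alpha}=\pm e_1$ where $|x_2|>|x_1-a|$. Let $b$ be admissible. By Lemma \ref{lem:test} ii), $b$ is locally Lipschitz in $\Omega$ with $|\nabla b|\le1$. Moreover $\partial_2b=0$ in the first region, and $\partial_1b=0$ in the second. Thus $\beta=b(\cdot,0)$ is $1$-Lipschitz on $[0,1]$, and on each rectangle
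\begin{equation}\label{fold}
b(x)=\beta\big(a+\max\{|x_1-a|,|x_2|\}\big),\qquad\beta(a-s)=\beta(a+s)\quad\text{for }0\le s\le r .
\end{equation}
Conversely, let $\beta$ be $1$-Lipschitz with these three symmetries. Then \eqref{fold} defines a Lipschitz function on $\overline\Omega$. Any Lipschitz extension of it to $\R^2$ is admissible, by Lemma \ref{lem:test} i).

The three symmetries say that $\beta$ extends to a $1$-periodic function with $\beta(-s)=\beta(s)$ and $\beta(\alpha-s)=\beta(s)$. Such a function is also $\alpha$-periodic. If $\alpha$ is irrational, it is constant, and \eqref{RAS} follows from \eqref{const}. If $\alpha=p/q$, then $\beta(s)=\dist(s,q^{-1}\mathbb Z)$ is a nonconstant example, and \eqref{RAS} fails.
\end{proof}

\begin{example}[Disconnected sections]\label{ex:disc}
Let $n=2$ and $K=\{|x|+|t|<1\}$, so that $\phi(y)=\max\{|y_1|,|y_2|\}$. The set $E=K\cup(K+3e_2)$ has $P_K(E)=2P_K(K)=8$. Its symmetral is the rhombus with vertices $(\pm1,0)$ and $(0,\pm2)$. Each side of this rhombus contributes $\phi(2,1)=2$ to $P_K$. So $E$ is an extremal, although each of its nonempty sections consists of two segments.
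\end{example}

\begin{example}[Limits of normals need not be extreme]\label{ex:closure}
Let $n=3$ and
\[
K=\{z:|z|<1,\ |z_1|+|z_3|<1\}.
\]
Every unit vector $z$ with $|z_1|+|z_3|<1$ is the normal to $K$ at the smooth boundary point $z$. So $\pm e_1,\pm e_2,\pm e_3$ all lie in the closure of the set of normals to $\partial^*K$. These six vectors are the normals to the cube $F[v]$, where $v=1_{(0,1)^2}$. Hence the hypothesis of \cite[Corollary 1.17]{P1} is satisfied.

However, $f(se_1)=1$ for $|s|\le1$, so $e_1\in\C(0)$. The sheared cube $W[v,x_1]$ therefore belongs to $\M_K(v)$. Thus \eqref{RAS} fails, while (RS) holds by Lemma \ref{lem:test} ii). The point $e_3$ is a limit of exposed points of $K^*$ but is not extreme, contrary to \cite[Lemma 7.2]{P1}.
\end{example}

\end{document}
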